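\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\df}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}(\kappa,\tau)}
\newcommand{\Sol}{\mathrm{Sol}^4_0}
\newcommand{\F}{\mathrm{F}^4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Isoparametric hypersurfaces in $4$-dimensional geometries]{Isoparametric hypersurfaces in $4$-dimensional geometries with $5$-dimensional isometry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the isoparametric hypersurfaces of all $4$-dimensional Thurston geometries with $5$-dimensional isometry group, and of the products of a Berger sphere with a line. In $\Sol$ and $\F$ they are homogeneous, whereas $\mathrm{Nil}_3\times\R$, $\widetilde{\mathrm{SL}}_2(\R)\times\R$ and the Berger products with long fibers contain inhomogeneous examples.
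\end{abstract}

\maketitle

\section{Introduction}

Isoparametric hypersurfaces are those that belong, locally, to a family of equidistant hypersurfaces of constant mean curvature. Levi-Civita~\cite{LC} showed that in $\R^3$ they are planes, spheres and circular cylinders, and Cartan~\cite{Ca} proved that in any space form they are the hypersurfaces with constant principal curvatures. When the ambient curvature is not constant, the evolution of the mean curvature along a normal geodesic also depends on the direction of the geodesic. The first difficulty is then to control how this direction varies along the hypersurface.

In dimension $3$, Dom\'inguez-V\'azquez and Manzano~\cite{DM} solved the problem in the spaces $\E$, $\kappa\neq4\tau^2$. These fiber with bundle curvature $\tau$ over the simply connected surface $\mathbb{M}^2(\kappa)$ of curvature $\kappa$, and all their isoparametric surfaces are homogeneous. In dimension $4$, the natural ambient spaces are the nineteen Thurston geometries listed by Filipkiewicz~\cite{Fi,Wa}. Twelve of them are symmetric, and their isoparametric hypersurfaces have been determined: besides the space forms, see~\cite{Do,DDS} for $\mathbb{CP}^2$ and $\mathbb{CH}^2$, \cite{Ur,GMY1,SS,GMY2} for products of two surfaces, and~\cite{LP} for $\mathbb{S}^3\times\R$ and $\mathbb{H}^3\times\R$. For the other seven there are results on homogeneous hypersurfaces, such as~\cite{DWY} in $\Sol$, but we know of no published classification of isoparametric ones.

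The aim of this paper is to solve the problem in the four geometries with $5$-dimensional isometry group, which are $\mathrm{Nil}_3\times\R$, $\widetilde{\mathrm{SL}}_2(\R)\times\R$, $\Sol$ and $\F$. They are the only nonsymmetric geometries with nondiscrete isotropy. The first two belong to the family $\E\times\R$, $\tau\neq0$, which we treat as a whole. If $\kappa<4\tau^2$, such a product admits a Riemannian submersion $\Pi$ onto the Euclidean space $\R^3$ (for $\kappa\leq0$) or onto a round sphere $\mathbb{S}^3$ (for $\kappa>0$).

\begin{theorem}\label{thm:product}
Let $\Sigma$ be a connected hypersurface of $\E\times\R$, where $\tau\neq0$ and $\kappa\neq4\tau^2$. Then $\Sigma$ is isoparametric if and only if it is congruent to an open subset of one of the following hypersurfaces:
\begin{enumerate}[label=(\alph*)]
\item the preimage of a complete curve of constant curvature in $\mathbb{M}^2(\kappa)$,
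\item a slice $\E\times\{0\}$,
\item $\Pi^{-1}(S)$, where $\kappa=0$ and $S$ is a plane, a sphere or a circular cylinder,
\item $\Pi^{-1}(S)$, where $\kappa<0$ and $S$ is a plane or a circular cylinder around the $t$-axis,
\item $\Pi^{-1}(S)$, where $0<\kappa<4\tau^2$ and $S$ is a round sphere or a tube around a great circle.
\end{enumerate}
\end{theorem}

The other two geometries are $\R^4$ with the metrics
\begin{align*}
\Sol:&\quad \df t^2+e^{2t}(\df x^2+\df y^2)+e^{-4t}\df z^2,\\
\F:&\quad \df t^2+e^{2t}\df x^2+e^{-2t}(\df y-2z\,\df x)^2+e^{-4t}\df z^2.
\end{align*}

\begin{theorem}\label{thm:solvable}
For a connected hypersurface $\Sigma$ of $\Sol$ or $\F$, the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Sigma$ is an open subset of a homogeneous hypersurface;
\item $\Sigma$ is isoparametric;
\item $\Sigma$ is congruent to an open subset of one of the following hypersurfaces, where $c\in\R$ and $\varrho>0$:
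\begin{enumerate}[label=(\alph*)]
\item $t=0$, $xe^t=c$, $ze^{-2t}=c$, or $e^{2t}(x^2+y^2)=\varrho$ in $\Sol$,
\item $xe^t=c$, $e^{2t}x^2+e^{-2t}(y-2zx)^2=\varrho$, or the preimage of a complete curve of constant curvature of the hyperbolic $(t,z)$-plane in $\F$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Consequently, among all these spaces, inhomogeneous isoparametric hypersurfaces exist exactly in $\E\times\R$ with $\kappa<4\tau^2$ (see Remark~\ref{rmk:inhomogeneous}). Their angle with the factor $\R$ is not constant, in contrast with what happens in $\mathbb{S}^n\times\R$ and $\mathbb{H}^n\times\R$~\cite{LP}.

Section~\ref{sec:preliminaries} describes the submersions $\Pi$ and checks that the listed examples are isoparametric. Theorem~\ref{thm:product} is proved in Section~\ref{sec:product}. As in~\cite{DM}, we use that the Jacobian of the normal exponential map is the same function along every normal geodesic, and our Jacobi equations extend the ones in that paper. This condition alone does not determine the angles of $\Sigma$, so we combine it with the structure equations. Theorem~\ref{thm:solvable} is proved in Section~\ref{sec:solvable}. There the Jacobi equation has elliptic functions as coefficients, and we study the poles of the Jacobian in complex time. The use of the monodromy of a variational equation as an obstruction is familiar from Ziglin's work on integrability~\cite{Zi}.

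All arguments are local, and $\Sigma$ need not be complete. We do not treat the three geometries with discrete isotropy, namely $\mathrm{Nil}^4$, $\mathrm{Sol}^4_{m,n}$ and $\mathrm{Sol}^4_1$.

\section{Preliminaries}\label{sec:preliminaries}

Let $M$ be one of the above spaces, and let $\Sigma\subset M$ be a connected hypersurface with unit normal $N$. For $p\in\Sigma$, write $\gamma_p(r)=\exp_p(rN_p)$. Differentiating $p\mapsto\gamma_p$ along a basis of $T_p\Sigma$ gives three Jacobi fields $J_1,J_2,J_3$ along $\gamma_p$. We define
\[\theta_p(r)=\mathrm{vol}(\gamma_p',J_1,J_2,J_3)(r),\]
with the basis normalized so that $\theta_p(0)=1$. The shape operator of the equidistant hypersurface at distance $r$ has trace $-\theta_p'(r)/\theta_p(r)$ at $\gamma_p(r)$, see~\cite[\S10.2]{BCO} or~\cite[\S4]{DM}. Since $\theta_p$ is real analytic on $\R$, the hypersurface $\Sigma$ is isoparametric if and only if $\theta=\theta_p$ does not depend on $p$. In that case $\Sigma$ is analytic, because its mean curvature is constant. It is therefore enough to identify a nonempty open subset of $\Sigma$, and we will pass to such subsets freely.

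We identify vectors and covectors by means of the metric. Then $N$ parameterizes a Legendrian submanifold of the unit tangent bundle, and so does $p\mapsto\gamma_p'(r)$ for each $r$. The cone over a Legendrian submanifold is Lagrangian in $T^*M$. Recall that, if a function is constant on a Lagrangian submanifold, its Hamiltonian vector field is tangent to that submanifold.

Suppose that $\Pi\colon M\to B$ is the Riemannian submersion given by a free isometric action of $\R$ or $\R^2$, and let $\ell\colon B\to\R$ be the volume density of the orbits. For a hypersurface $S\subset B$, the Jacobians of $\Sigma=\Pi^{-1}(S)$ and $S$ are related by
\begin{equation}\label{eqn:lift}
\theta_p(r)=\frac{\ell(\Pi(\gamma_p(r)))}{\ell(\Pi(p))}\,\theta^S_{\Pi(p)}(r).
\end{equation}
If $\ell$ is constant, this gives the well-known fact that $\Sigma$ is isoparametric if and only if $S$ is (cf.~\cite{GT}).

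Now let $M=\E\times\R$. We denote by $s$ the coordinate of $\R$, and by $\xi$ the unit Killing field tangent to the fibers of $\E\to\mathbb{M}^2(\kappa)$, see~\cite{Da}. The examples (a) and (b) of Theorem~\ref{thm:product} are homogeneous, hence isoparametric. The others arise from the following submersions.

\begin{itemize}
\item \textbf{The case $\kappa=0$.} Here $\Pi\colon M\to\R^2\times\R$ is the quotient by $\xi$. As $\ell$ is constant, the examples (c) are isoparametric.

\item \textbf{The case $\kappa=-\lambda^2<0$.} The space $M$ is $\R^4$ with the metric
\begin{equation}\label{eqn:model}
\df t^2+e^{-2\lambda t}\df x^2+\Bigl(\df z+\frac{2\tau}{\lambda}e^{-\lambda t}\df x\Bigr)^2+\df s^2,
\end{equation}
and $\xi=\partial_z$. Let $\Pi(t,x,z,s)=(t,z,s)$ be the quotient by $\partial_x$. The quotient metric is the Euclidean metric $\df t^2+\frac{\lambda^2}{\lambda^2+4\tau^2}\df z^2+\df s^2$, and $\ell$ is proportional to $e^{-\lambda t}$. By~\eqref{eqn:lift}, the preimage of a plane whose unit normal has $t$-component $n_t$ satisfies $\theta(r)=e^{-\lambda n_tr}$. For a cylinder of radius $\varrho$ around the $t$-axis we get $\theta(r)=1\pm r/\varrho$. So the examples (d) are isoparametric.

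\item \textbf{The case $0<\kappa<4\tau^2$.} Let $\Pi$ be the quotient by the Killing field of constant length
\begin{equation}\label{eqn:X}
X=\sqrt{4\tau^2-\kappa}\;\xi-\sqrt{\kappa}\;\partial_s.
\end{equation}
Each orbit meets each slice once, so the quotient is a $3$-sphere. It fibers over $\mathbb{M}^2(\kappa)$ with bundle curvature $\pm\frac12\sqrt\kappa$, which means that it is round. As $\ell$ is constant, the examples (e) are isoparametric.
\end{itemize}

\begin{remark}\label{rmk:inhomogeneous}
Since $\E$ is irreducible for $\tau\neq0$, the isometries of $M$ preserve $\pm\partial_s$. Hence $\langle N,\partial_s\rangle^2$ is constant on any homogeneous hypersurface. This fails for the spheres in (c) and (e) and for the cylinders in (d), which are therefore inhomogeneous. The latter are tubes around the surface $z=s=0$, which is the minimal parabolic helicoid of~\cite{DM} placed in a slice.
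\end{remark}

Finally, let $M$ be $\Sol$ or $\F$. Its Lie algebra $\mathfrak g$ of Killing fields is spanned by $\partial_x$, $\partial_y$ and three fields $E$, $D$, $R$. In $\Sol$ these are
\[E=\partial_z,\qquad D=\partial_t-x\partial_x-y\partial_y+2z\partial_z,\qquad R=x\partial_y-y\partial_x,\]
and in $\F$ they are
\begin{gather*}
E=\partial_z+2x\partial_y,\qquad D=\partial_t-x\partial_x+y\partial_y+2z\partial_z,\\
R=2z\partial_t-y\partial_x+(2z^2-\tfrac12e^{4t})\partial_z.
\end{gather*}
Let $G$ be the corresponding connected group. In both cases $\mathfrak n=\mathrm{span}\{\partial_x,\partial_y,E\}$ is nilpotent, and its group acts simply transitively on the level sets of $t$. For $\F$ we have $G=\mathrm{SL}_2(\R)\ltimes\R^2$. This group acts on the hyperbolic $(t,z)$-plane $\mathbb H^2$ by isometries, and on the $(x,y)$-plane by affine maps.

The four hypersurfaces in item (iii)-(a) of Theorem~\ref{thm:solvable} are orbits of the subgroups generated by $\mathfrak n$, $\{D,E,\partial_y\}$, $\{D,\partial_x,\partial_y\}$ and $\{D,E,R\}$, respectively. Those in (iii)-(b) are orbits of the subgroups generated by $\{D,E,\partial_y\}$, by $\{D,E,R\}$, and by $\partial_x$, $\partial_y$ and one element of $\mathfrak{sl}_2(\R)$. This proves (iii)$\Rightarrow$(i). The implication (i)$\Rightarrow$(ii) holds because $\theta_p$ is invariant under isometries.

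\section{Isoparametric hypersurfaces in $\E\times\R$}\label{sec:product}

Let $\Sigma$ be an isoparametric hypersurface of $M=\E\times\R$, and write
\[N=ce+\nu\xi+\mu\partial_s,\qquad c\geq0,\]
where $e$ is a unit vector, horizontal for the projection $M\to\mathbb M^2(\kappa)$. If $c$ vanishes identically, then $\Sigma$ is tangent to the horizontal distribution. It is then tangent to its brackets, hence to $\xi$, and so it lies in a slice. Thus we will assume $c>0$.

Let $\mathcal F$ be the $5$-dimensional bundle of horizontal unit vectors $e$, on which the isometry group acts transitively. It carries the invariant $1$-forms $\alpha,\beta,\varphi,\df s$ dual to $e,Je,\xi,\partial_s$, where $J$ is the rotation by $\frac\pi2$ in $\mathbb M^2(\kappa)$. It also carries the connection form $\psi=\langle\nabla e,Je\rangle$ of $\mathbb M^2(\kappa)$. For a suitable orientation,
\begin{equation}\label{eqn:structure}
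\df\alpha=\psi\wedge\beta,\quad \df\beta=-\psi\wedge\alpha,\quad \df\psi=-\kappa\,\alpha\wedge\beta,\quad \df\varphi=-2\tau\,\alpha\wedge\beta.
\end{equation}
We introduce the notation
\begin{gather*}
n=(c,\nu,\mu)\in\mathbb S^2,\qquad a=2\tau(-\nu,c,0),\qquad \omega=\kappa c^2+4\tau^2\nu^2,\\
\chi=(\alpha,\varphi,\df s),\qquad b=c\psi-2\tau\nu\alpha.
\end{gather*}
The contact form of the unit tangent bundle is $\langle n,\chi\rangle$. By~\eqref{eqn:structure}, its differential is $\df n\wedge\chi+b\wedge\beta$, where the first product is summed over the three components. Therefore, on $\Sigma$,
\begin{equation}\label{eqn:legendre}
\langle n,\chi\rangle=0,\qquad \df n\wedge\chi+b\wedge\beta=0.
\end{equation}
The geodesic spray is the Reeb field, so it is given by $\chi=n$, $\beta=b=0$ and $\df n=0$. Let $\chi(r),\beta(r),b(r)$ be the pullbacks to $\Sigma$ under $p\mapsto\gamma_p'(r)$; we omit $r$ when $r=0$. Cartan's formula for the Lie derivative and~\eqref{eqn:structure} give the Jacobi equations
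\begin{equation}\label{eqn:jacobi}
\chi'(r)=\df n-a\,\beta(r),\qquad \beta'(r)=b(r),\qquad b'(r)=\langle a,\df n\rangle-\omega\beta(r),
\end{equation}
in which $n$, $a$ and $\omega$ do not depend on $r$. If $\chi_1,\chi_2$ are the components of $\chi$ in an orthonormal basis of $n^\perp$, then
\begin{equation}\label{eqn:theta}
\chi_1(r)\wedge\chi_2(r)\wedge\beta(r)=\theta(r)\,\chi_1\wedge\chi_2\wedge\beta.
\end{equation}

\begin{lemma}\label{lemma:omega}
The function $\omega$ is constant on $\Sigma$.
\end{lemma}

\begin{proof}
By~\eqref{eqn:jacobi} and~\eqref{eqn:theta}, $\theta$ is an exponential polynomial whose exponents are integer multiples of $\sqrt{-\omega(p)}$, for every $p$. It suffices to prove that $\theta$ is not a polynomial if $\omega(p)\neq0$ at some point $p$, for then the continuous function $\omega$ takes countably many values.

If $\omega(p)>0$, the Jacobi field given by $\df n=0$, $\beta=\sin(\sqrt\omega r)$ and $\chi=a(\cos(\sqrt\omega r)-1)/\sqrt\omega$ vanishes periodically. Each closed interval between conjugate points contains a focal point of $\Sigma$. So $\theta$ has infinitely many zeros.

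If $\omega(p)=-\rho^2<0$, we solve~\eqref{eqn:jacobi} at $p$:
\begin{equation}\label{eqn:solution}
\begin{aligned}
\beta(r)&=u(r)+\omega^{-1}\langle a,\df n\rangle, & u(r)&=e^{\rho r}u_++e^{-\rho r}u_-,\\
\chi(r)&=\eta+rS\,\df n+\omega^{-1}a\,u'(r), & S&=I-\omega^{-1}aa^T.
\end{aligned}
\end{equation}
Here $\eta,\df n,u_+,u_-$ are linear forms on $T_p\Sigma$ without common kernel, and the first two take values in $n^\perp$. Equation~\eqref{eqn:legendre} becomes
\[\df n\wedge\eta+2\rho\,u_+\wedge u_-=0.\]
A symplectic $4$-space has no isotropic $3$-space, so $u_+$ and $u_-$ are not both zero. Changing the sign of $\rho$, we may assume $u_+\neq0$. The same equation shows that $(\eta,\df n)$ maps $\ker u_+$ isomorphically onto a Lagrangian plane. In particular, $|\langle\eta,\df n\rangle|\leq C|\df n|^2$ on $\ker u_+$ for some constant $C$.

The coefficient of $e^{\rho r}$ in the left-hand side of~\eqref{eqn:theta} is $L_1\wedge L_2\wedge u_+$, where
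\[L=\eta+(rS-\rho\,\omega^{-2}aa^T)\,\df n.\]
As $S\geq I$, for large $r$ we have $\langle L,\df n\rangle\geq|\df n|^2$ on $\ker u_+$. So $L$ is injective there, and the coefficient is not zero.
\end{proof}

If $\kappa=\omega=0$, then $\nu=0$. Thus $\Sigma$ is the preimage under $\Pi$ of an isoparametric surface of $\R^3$, and~\cite{LC} gives item (c) of Theorem~\ref{thm:product}. We exclude this case in the rest of the section. By Lemma~\ref{lemma:omega}, the map $n\colon\Sigma\to\mathbb S^2$ has rank at most one, so the next two propositions complete the proof of Theorem~\ref{thm:product}.

\begin{proposition}
If $n$ is constant, then $\Sigma$ is as in item (a) of Theorem~\ref{thm:product}, or it comes from a plane in item (d).
\end{proposition}

\begin{proof}
By~\eqref{eqn:legendre}, $b=k\beta$ for some function $k$. Equations~\eqref{eqn:jacobi} and~\eqref{eqn:theta} give $k=\theta'(0)$, so $k$ is constant. Differentiating $c\psi=2\tau\nu\alpha+k\beta$ by means of~\eqref{eqn:structure}, we obtain $(\omega+k^2)\,\alpha\wedge\beta=0$.

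If $\nu=\mu=0$, then $\Sigma$ is the preimage of a curve of $\mathbb M^2(\kappa)$, which must have constant curvature. Otherwise $\alpha\wedge\beta\neq0$ on $\Sigma$, so $\omega=-k^2$. This forces $\kappa=-\lambda^2<0$, and it says that
\[\bigl(-k/\lambda,\ \nu\sqrt{\lambda^2+4\tau^2}/\lambda,\ \mu\bigr)\]
is a unit vector. Take a plane whose normal has these components along the $t$, $z$ and $s$ axes. Its preimage under $\Pi$ has the same $n$ and $k$ as $\Sigma$. Both hypersurfaces lift to $3$-dimensional integral manifolds of the invariant distribution $\langle n,\chi\rangle=b-k\beta=0$ on $\mathcal F$, which has rank $3$. Hence they are locally congruent.
\end{proof}

\begin{proposition}
If $n$ has rank one, then $\Sigma$ is as in item (e) of Theorem~\ref{thm:product}, or it comes from a cylinder in item (d).
\end{proposition}

\begin{proof}
Write $n=n(\sigma)$, where $\sigma$ is the arc length of the image curve, and denote derivatives in $\sigma$ by dots. Set $\chi_0=\langle\chi,\dot n\rangle$ and $a_0=\langle a,\dot n\rangle$. By~\eqref{eqn:legendre} and Cartan's lemma,
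\begin{equation}\label{eqn:cartan}
\df\sigma=h_{11}\chi_0+h_{12}\beta,\qquad b=h_{12}\chi_0+h_{22}\beta
\end{equation}
for some functions $h_{ij}$. Equations~\eqref{eqn:jacobi} contain the closed system
\begin{equation}\label{eqn:reduced}
\chi_0'=\df\sigma-a_0\beta,\qquad \beta'=b,\qquad b'=a_0\,\df\sigma-\omega\beta.
\end{equation}

Let $Q=\mathrm{diag}(\kappa,4\tau^2,0)-\omega I$. The vector $Qn$ is orthogonal to $n$, and also to $\dot n$ because $\omega$ is constant. Since the case $\kappa=\omega=0$ is excluded, we may assume $Qn\neq0$. Define a tangent vector field $W$ on $\Sigma$ by $\chi(W)=Qn$ and $\beta(W)=0$. By~\eqref{eqn:cartan}, the forms $\chi_0,\beta,b,\df\sigma$ vanish on $W$. Hence $\chi_0(r)$ and $\beta(r)$ vanish on $W$, and $\chi(r)(W)=Qn$, for all $r$. Contracting~\eqref{eqn:theta} with $W$ gives
\begin{equation}\label{eqn:theta2}
\chi_0(r)\wedge\beta(r)=\theta(r)\,\chi_0\wedge\beta.
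\end{equation}
Define $f$ by $\df\sigma\wedge\beta(r)=f(r)\,\chi_0\wedge\beta$. Then $f''+\omega f=0$, $f(0)=h_{11}$ and $f'(0)=h_{11}h_{22}-h_{12}^2$. Since $\df\sigma\neq0$, the function $f$ is not identically zero.

We now differentiate~\eqref{eqn:theta2} along $W$. Put
\[g=\kappa-\omega,\qquad \varepsilon=\langle Q\dot n,\dot n\rangle-g=\kappa\dot c^2+4\tau^2\dot\nu^2-\kappa.\]
We have $\alpha(W)=gc$, $\psi(W)=2\tau\nu g$ and $\langle\ddot n,Qn\rangle=-\langle Q\dot n,\dot n\rangle$. So~\eqref{eqn:structure} yields
\[\mathcal L_W\chi_0=g(\df\sigma-a_0\beta)+\varepsilon\,\df\sigma,\quad \mathcal L_W\beta=gb,\quad \mathcal L_Wb=g(a_0\,\df\sigma-\omega\beta),\]
and $\mathcal L_W\df\sigma=0$. The coefficients of~\eqref{eqn:reduced} are constant along $W$, and $\chi_0$ does not occur in its right-hand sides. It follows that $\mathcal L_W\chi_0(r)=g\chi_0'(r)+\varepsilon\,\df\sigma$ and $\mathcal L_W\beta(r)=g\beta'(r)$. As $\theta$ is the same at all points, we get
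\begin{equation}\label{eqn:key}
g\theta'+\varepsilon f=q\,\theta,
\end{equation}
where $q$ is defined by $\mathcal L_W(\chi_0\wedge\beta)=q\,\chi_0\wedge\beta$ and does not depend on $r$.

Assume first that $\omega\neq0$, and let $S_0=1-a_0^2/\omega$. Since $\kappa c\dot c+4\tau^2\nu\dot\nu=0$, Lagrange's identity gives $\omega(\kappa\dot c^2+4\tau^2\dot\nu^2)=\kappa a_0^2$, that is, $\varepsilon=-\kappa S_0$. Solving~\eqref{eqn:reduced} as in~\eqref{eqn:solution}, we find
\[\theta(r)=S_0\,rf(r)+f_1(r)+\text{constant},\qquad f_1''+\omega f_1=0.\]
If $S_0\neq0$ at some point, then~\eqref{eqn:key} implies there that
\[gf'-qf=0,\qquad gf_1'-qf_1=\omega S_0f.\]
Thus $f$ lies in both the kernel and the image of $g\frac{\df}{\df r}-q$, acting on the complex solutions of $u''+\omega u=0$. This operator is diagonalizable, so $f=0$, a contradiction. Hence $S_0=0$.

On the other hand, $\dot n=\pm(n\times Qn)/|Qn|$, and one computes
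\[\langle a,n\times Qn\rangle=2\tau\mu\omega,\qquad |Qn|^2=(\kappa-\omega)(\omega-4\tau^2)+4\kappa\tau^2\mu^2.\]
Therefore $0=S_0|Qn|^2=(\kappa-\omega)(\kappa-4\tau^2)c^2$. We deduce that $\omega=\kappa$, or equivalently $\kappa\mu^2=(4\tau^2-\kappa)\nu^2$. As $n$ is not constant, this requires $0<\kappa<4\tau^2$. After possibly changing the sign of $s$, the normal $N$ is orthogonal to the field $X$ in~\eqref{eqn:X}. So $\Sigma$ is the preimage of an isoparametric surface of $\mathbb S^3$, and~\cite{Ca} gives item (e).

Assume now that $\omega=0$, so that $\kappa=-\lambda^2<0$ and $2\tau\nu=\pm\lambda c$. Then $a_0=0$ and $\varepsilon=-g=-\kappa$. Writing $\Delta=h_{11}h_{22}-h_{12}^2$, we have
\[\theta(r)=1+(h_{11}+h_{22})r+\Delta r^2,\qquad f(r)=h_{11}+\Delta r.\]
The terms of order $0$ and $1$ in~\eqref{eqn:key} give $q=\kappa h_{22}$ and $\Delta=h_{22}(h_{11}+h_{22})$. That is, $h_{12}^2+h_{22}^2=0$. Hence $b=0$, which means that $\psi=\pm\lambda\alpha$ on $\Sigma$.

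By~\eqref{eqn:structure}, the equation $\psi=\pm\lambda\alpha$ defines an invariant foliation of $\mathcal F$. In the model~\eqref{eqn:model}, one of its leaves is a section of $\mathcal F$ on which $\alpha$ equals $e^{-\lambda t}\df x$ up to sign. After an isometry, $\Sigma$ lifts to this leaf. There $\varphi-\df z$ is a constant multiple of $\alpha$, while $c\,\df\alpha+\nu\,\df\varphi=0$ and $\df\alpha\neq0$. Consequently $c\alpha+\nu\varphi=\nu\,\df z$, and $N$ is dual to $\nu\,\df z+\mu\,\df s$. So $\Sigma$ is the preimage of a curve of the $(z,s)$-plane. By~\eqref{eqn:lift} this curve has constant curvature, and it is a circle because $n$ is not constant.
\end{proof}

\section{Isoparametric hypersurfaces in $\Sol$ and $\F$}\label{sec:solvable}

In this section we prove the implication (ii)$\Rightarrow$(iii) of Theorem~\ref{thm:solvable}. Write covectors as $P=(P_t,P_x,P_y,P_z)$, and define a function $m$ on $T^*M$ by
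\begin{align*}
m&=(P_x^2+P_y^2)\,P(E)&&\text{in }\Sol,\\
m&=P_x^2\,P(E)+2P_xP_y\,P(D)+2P_y^2\,P(R)&&\text{in }\F.
\end{align*}
This is an $\mathrm{Ad}^*$-invariant cubic polynomial in the momentum $P|_{\mathfrak g}\in\mathfrak g^*$. Hence $m$ is $G$-invariant and constant along geodesics. The differential of the polynomial at the momentum of a geodesic is an element $Z\in\mathfrak g$, and the Hamiltonian flow of $m$ moves that geodesic by the isometries $\exp(sZ)$.

Every covector can be moved by $G$ to one with $P_y=0$. Along a unit speed geodesic with $P_y=0$, the quantities $a=P_x$ and $b=P_z$ are constant, and
\begin{equation}\label{eqn:geodesic}
t'^2=1-U(t),\quad U(t)=a^2e^{-2t}+b^2e^{4t},\quad x'=ae^{-2t},\quad z'=be^{4t}.
\end{equation}
Moreover, $y'=0$ in $\Sol$ and $y'=2zx'$ in $\F$. For such a geodesic,
\begin{equation}\label{eqn:Z}
m=a^2b,\qquad Z\equiv2ab\,\partial_x+a^2E\pmod{\partial_y},\qquad t''=ax'-2bz',
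\end{equation}
and $Z$ has no $\partial_y$-term in $\Sol$.

Where $(P_x,P_y)\neq0$, let $v$ be the length of the restriction of $P$ to $\mathrm{span}\{\partial_x,\partial_y\}$, and let $w$ be the derivative of $-\log v$ along the geodesic flow. The function $w$ is $G$-invariant and homogeneous of degree one. If $P_y=0$, then $v=|a|e^{-t}$ and $w=P_t$.

\begin{lemma}\label{lemma:turning}
There is no Legendrian submanifold of the unit tangent bundle on which $w=0$ and $m$ is a nonzero constant.
\end{lemma}

\begin{proof}
On the cone over such a submanifold, $m/|P|^3$ is a nonzero constant, and the Hamiltonian field of $w$ is tangent to the cone. We may assume that the cone meets $\{P_y=0\}$. On this hypersurface $w=P_t$, so the Hamiltonian field of $w$ is $\partial_t$ plus a multiple of $\partial_y$. Along its flow $m=a^2b$ is constant but $|P|^2=U(t)$ is not, a contradiction.
\end{proof}

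Let $\Sigma$ be isoparametric, and regard $m=m(N)$ as a function on $\Sigma$.

\begin{proposition}\label{prop:m=0}
The function $m$ vanishes on $\Sigma$.
\end{proposition}

\begin{proof}
Suppose not. Using the isometry $(y,z)\mapsto(-y,-z)$, we may assume $m>0$. The inequality $\min U\leq1$ means that $m\leq m_*=2/\sqrt{27}$, and $m=m_*$ forces $w=0$. By Lemma~\ref{lemma:turning}, we may then assume $0<m<m_*$.

\emph{Geodesics in complex time.} Let $\gamma$ be a geodesic as in~\eqref{eqn:geodesic} with $0<m<m_*$. The function $Y=v^{-2}=e^{2t}/a^2$ satisfies
\[Y'^2=4(Y^2-Y-m^2Y^4).\]
The quartic has four distinct real roots, so $Y$ is an elliptic function. If $t_-<t_+$ are the solutions of $U=1$, two independent periods of $Y$ are
\begin{equation}\label{eqn:periods}
T_1=2\int_{t_-}^{t_+}\frac{\df t}{\sqrt{1-U}},\qquad T_2=2i\int_{-\infty}^{t_-}\frac{\df t}{\sqrt{U-1}}.
\end{equation}
Since $Y$ is even about each of its zeros, $x'=1/(aY)$ has no residues, and $x$ is meromorphic on $\mathbb C$. So is $z$, because $2bz=ax-t'+\text{constant}$. So is $y$, because $xx'$ and $t'x'$ have meromorphic primitives. All their poles are zeros or poles of $Y$.

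The complex geodesics $\gamma(r+T_j)$ and $\gamma(r)$ have the same $Y$, $a$ and $b$. Thus they differ by an element of the complexified group of $\mathfrak n$, which fixes their common momentum. The stabilizer of this momentum in $\mathfrak g$ is $\R Z$, and stabilizers in a unipotent group are connected. Therefore
\begin{equation}\label{eqn:shift}
\gamma(r+T_j)=\exp(s_jZ)\,\gamma(r),\qquad j\in\{1,2\}.
\end{equation}
By equivariance, this also holds for the nearby geodesics with $P_y\neq0$. Comparing $z$-coordinates, we see that $ms_j$ is obtained from~\eqref{eqn:periods} by inserting the factor $b^2e^{4t}$ in the integrands. Hence $T_j$ and $s_j$ are analytic functions of $m\in(0,m_*)$, and $s_1>0$. As $m\to m_*$, the points $t_\pm$ merge at a nondegenerate minimum of $U$. Then $s_1$ stays bounded, whereas $|T_2|$ and $|s_2|$ tend to infinity. In particular, neither $T_2$ nor $s_2/s_1$ is constant on any interval.

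\emph{Monodromy.} Let $\mathcal J$ be the tangent space at $\gamma$ to the space of oriented geodesics. It is a $6$-dimensional symplectic space of Jacobi fields modulo $\gamma'$. Geodesics with the same value of $m$ are congruent, so restriction to $\gamma$ identifies $\mathfrak g$ with the hyperplane $\ker\df m\subset\mathcal J$. The symplectic orthogonal of this hyperplane is $\R Z$.

For $\Lambda\in\bigwedge^3\mathcal J\otimes\mathbb C$, put $\theta_\Lambda=\mathrm{vol}(\gamma',\Lambda)$. The Killing fields and the volume form are rational in $(e^{2t},x,y,z)$, with only powers of $e^{2t}$ as denominators. The remaining Jacobi field is obtained by differentiating the solutions of~\eqref{eqn:geodesic} with respect to $b$. So $\theta_\Lambda$ is meromorphic, and its poles are zeros or poles of $Y$.

Define endomorphisms of $\mathcal J$ by $N_0J=\df Z(J)$ and $N_1J=\df m(J)\,Z$. Both take values in $\mathfrak g$, and $N_0=\pm\,\mathrm{ad}\,Z$ on $\mathfrak g$. Hence they are nilpotent, and $N_0N_1=N_1N_0=0$. Differentiating~\eqref{eqn:shift} in the direction of $J$ gives, modulo $\gamma'$,
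\[\exp(-s_jZ)_*J(r+T_j)=\Bigl(J+\int_0^{s_j}e^{sN_0}N_0J\,\df s+\frac{\df s_j}{\df m}N_1J\Bigr)(r).\]
Consequently,
\begin{equation}\label{eqn:monodromy}
\theta_\Lambda(r+T_j)=\theta_{M_j\Lambda}(r),\qquad M_j=\exp\Bigl(s_jN_0+\frac{\df s_j}{\df m}N_1\Bigr).
\end{equation}
The maps $M_1$ and $M_2$ are symplectic, unipotent and commute. We apply this to $\gamma=\gamma_p$, for which $\theta=\theta_\Lambda$, where $\Lambda$ represents the Lagrangian subspace $T_p\Sigma\subset\mathcal J$.

\emph{The function $\theta$ has no poles.} Let $r_*$ be a pole. By~\eqref{eqn:monodromy}, for each $p$ the principal part of $\theta(r+kT_2)$ at $r_*$ is a polynomial in $k\in\mathbb Z$, which is nonzero for $k=0$. So $r_*+kT_2$ is a pole of $\theta$ for some $k\neq0$. Thus $T_2$ takes countably many values on $\Sigma$, and $m$ is constant.

The function $Y$ of $\gamma_p$ is then $Y_0(r-r_0(p))$, where $Y_0$ is a fixed elliptic function with $Y_0'(0)=0$, and $r_0$ is real and continuous. Since $r_*-r_0(p)$ is a zero or a pole of $Y_0$, also $r_0$ is constant. The Legendrian submanifold $p\mapsto\gamma_p'(r_0)$ contradicts Lemma~\ref{lemma:turning}.

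\emph{The function $\theta$ is not entire.} Suppose that it is. If $m$ is not constant on $\Sigma$, choose $p$ so that $s_2/s_1$ has nonzero derivative at $m(p)$; otherwise choose any $p$. Replace $\Lambda$ by the leading coefficient of the polynomial $k\mapsto M_1^k\Lambda$, and then do the same with $M_2$. The result $\Lambda_\infty$ represents a complex Lagrangian subspace, which we denote by the same letter, and it is fixed by $M_1$ and $M_2$. The function $\theta_{\Lambda_\infty}$ is a linear combination of translates of $\theta$. It is therefore entire and doubly periodic, hence constant.

We claim that $\Lambda_\infty\subset\mathfrak g\otimes\mathbb C$. This is clear if $m$ is constant on $\Sigma$. Otherwise, $\Lambda_\infty$ is invariant under $\log M_1$ and $\log M_2$, and so under $N_1$ by the choice of $p$. An element $J\in\Lambda_\infty$ with $\df m(J)\neq0$ would give $Z\in\Lambda_\infty$. But $J$ and $Z$ are not symplectically orthogonal, which proves the claim. It follows that $\Lambda_\infty$ contains $Z$ and, since $s_1\neq0$, that it is invariant under $\mathrm{ad}\,Z$.

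In $\F$ we have $[E,R]=2D$, $[E,D]=2E$, $[\partial_x,D]=-\partial_x$ and $[\partial_x,E]=2\partial_y$. By~\eqref{eqn:Z}, $(\mathrm{ad}\,Z)^3R$ is a nonzero multiple of $\partial_y$. So $\mathrm{ad}\,Z$ has a single Jordan block on $\mathfrak g/\R Z$, and $\Lambda_\infty=\mathfrak n\otimes\mathbb C$. Then $\theta_{\Lambda_\infty}$ is a nonzero multiple of $t'e^{-2t}$, which is not constant.

In $\Sol$, the subspace $\mathfrak n\otimes\mathbb C$ gives a nonzero multiple of $t'$, which is not constant either. So $\Lambda_\infty$ contains some $K=\delta D+\rho R+V$ with $V\in\mathfrak n\otimes\mathbb C$ and $(\delta,\rho)\neq0$. It is then spanned by $K$, $Z$ and
\[[Z,K]=2a(-b\delta\,\partial_x+b\rho\,\partial_y+a\delta\,\partial_z).\]
Up to sign, the symplectic product of two Killing fields is the momentum of their bracket. So $0=P([K,[Z,K]])=2m(\rho^2-3\delta^2)$, and we may take $\delta=1$ and $\rho^2=3$. The form $\vartheta=a\,\df x+\rho a\,\df y-2b\,\df z$ annihilates $Z$ and $[Z,K]$. Along $\gamma$, Equation~\eqref{eqn:Z} gives $\vartheta(\gamma')=t''$ and $\vartheta(K)=2t'+C$ for some constant $C$. Hence $\theta_{\Lambda_\infty}$ is a nonzero multiple of
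\[(\df t\wedge\vartheta)(\gamma',K)=2t'^2+Ct'-t''.\]
This takes values of opposite signs where $t=t_-$ and where $t=t_+$, so it is not constant. This contradiction finishes the proof.
\end{proof}

It remains to determine the isoparametric hypersurfaces with $m=0$.

\begin{proposition}
If $M=\Sol$, then $\Sigma$ is as in item (iii)-(a) of Theorem~\ref{thm:solvable}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:m=0}, we may assume that $\Sigma$ is tangent to $\partial_z$, or else to both $\partial_x$ and $\partial_y$. Write $\nu=\langle N,\partial_t\rangle$.

In the first case, $\Sigma$ is the preimage of a surface $S$ of $\mathbb H^3$, regarded as the halfspace with coordinates $(x,y,e^{-t})$. Here $\ell=e^{-2t}$. If $k_1,k_2$ are the principal curvatures of $S$, then~\eqref{eqn:lift} gives
\[\theta(r)=\frac{(1-k_1\tanh r)(1-k_2\tanh r)}{(1+\nu\tanh r)^2}.\]
If $\theta=1$, then $k_1=k_2=-\nu$. So $S$ is totally umbilical and these three functions are constant. Otherwise $\theta$, as a rational function of $\tanh r$, has its only pole at $-1/\nu\in\R\cup\{\infty\}$. Again $\nu$, $k_1$ and $k_2$ are constant.

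By~\cite{Ca}, $S$ is part of a totally umbilical surface or of a tube around a geodesic. Those which are bounded in the Euclidean sense have a highest point, where $\nu^2=1$, so $\nu$ is not constant on them. The remaining ones are Euclidean planes and cones with vertical axis. They give $t=0$, $xe^t=c$ and $e^{2t}(x^2+y^2)=\varrho$.

In the second case, $\Sigma$ is the preimage of a curve of $\mathbb H^2$, regarded as the halfplane with coordinates $(2z,e^{2t})$. Here $\ell=e^{2t}$. If the curve has geodesic curvature $2k$, then
\[\theta(r)=\frac{1-k\tanh2r}{1-\nu\tanh2r}.\]
So either $\nu$ is constant or $k=\nu$. Since $k-\nu$ is proportional to the Euclidean curvature, the curve is a Euclidean line in both cases. This gives $t=0$ or $ze^{-2t}=c$.
\end{proof}

\begin{proposition}
If $M=\F$, then $\Sigma$ is as in item (iii)-(b) of Theorem~\ref{thm:solvable}.
\end{proposition}

\begin{proof}
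If $\Sigma$ is tangent to $\partial_x$ and $\partial_y$, it is the preimage of a curve of $\mathbb H^2$. The curve has constant curvature by~\eqref{eqn:lift}, because $\ell$ is constant.

Otherwise, Proposition~\ref{prop:m=0} allows us to assume $a\neq0$ and $b=0$ for every normal geodesic. Up to an isometry, $\gamma_p(r_0(p)+r)$ is then the geodesic
\begin{equation}\label{eqn:special}
e^t=\cosh r,\qquad x=\tanh r,\qquad y=z=0,
\end{equation}
where $r_0$ is a continuous function. For this geodesic $P(D)=0$, so $Z=E$. As before, $\ker\df m=\mathfrak g$. The Lagrangian subspace $T_p\Sigma$ lies in $\mathfrak g$, and hence it contains $E$.

The geodesic~\eqref{eqn:special} lies in the totally geodesic surface $y=z=0$, which has curvature $-1$. The fields $\partial_x$ and $D$ are tangent to this surface, so their components normal to the geodesic are combinations of $\cosh r$ and $\sinh r$. The fields $\partial_y$, $E=\partial_z+2x\partial_y$ and $R=-\frac12e^{4t}\partial_z$ are orthogonal to the surface. The area form $e^{-3t}\df y\wedge\df z$ of its normal plane takes the value $-\cosh^{-3}r$ on $(E,\partial_y)$, and the value $-\sinh r$ on $(E,R)$. Therefore
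\[\theta(r_0(p)+r)=\frac{h_1(r)}{\cosh^3r}+h_2(r)\sinh r,\qquad h_1,h_2\in\mathrm{span}\{\cosh,\sinh\}.\]
If $h_1\neq0$, then $r_0(p)+\frac{\pi i}{2}$ is a pole of $\theta$. If $h_1=0$, then $r_0(p)$ is a zero of $\theta$. So $r_0$ takes countably many values, and it is constant.

The Legendrian submanifold $p\mapsto\gamma_p'(r_0)$ thus lies in the $G$-invariant set $P_t=P_z=0$, and its cone is tangent to $\partial_t$ and $\partial_z$. Near a generic point, it is therefore the unit normal bundle of $\mathbb H^2\times\Gamma$, where $\Gamma$ is a point or a regular curve of the $(x,y)$-plane.

If $\Gamma$ is a curve, the corresponding open part of $\mathbb H^2\times\Gamma$ is equidistant to $\Sigma$, so its mean curvature is constant. The surfaces $\mathbb H^2\times\{(x,y)\}$ are totally geodesic. Hence the trace of the shape operator is the curvature $\det(\Gamma',\Gamma'')/|\Gamma'|^3$ of $\Gamma$ in the flat metric of the fiber. The length $|\Gamma'|$ is not locally constant as a function of $(t,z)$, so $\Gamma$ is a line.

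After an isometry, $\Gamma$ is the line $x=0$ or the origin. By~\eqref{eqn:special} and the invariance noted in Section~\ref{sec:preliminaries}, the hypersurfaces at distance $r$ from $\mathbb H^2\times\Gamma$ are, respectively,
\[xe^t=\pm\sinh r\qquad\text{and}\qquad e^{2t}x^2+e^{-2t}(y-2zx)^2=\sinh^2r.\]
This completes the proof of the proposition and of Theorem~\ref{thm:solvable}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCO} J.~Berndt, S.~Console, C.~Olmos, \emph{Submanifolds and holonomy}, second edition, CRC Press, 2016.

\bibitem{Ca} \'E.~Cartan, Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante, \emph{Ann. Mat. Pura Appl.} \textbf{17} (1938), 177--191.

\bibitem{Da} B.~Daniel, Isometric immersions into 3-dimensional homogeneous manifolds, \emph{Comment. Math. Helv.} \textbf{82} (2007), 87--131.

\bibitem{DWY} M.~D'haene, G.~Wei, X.~Yao, Homogeneous hypersurfaces of the four-dimensional Thurston geometry $\mathrm{Sol}^4_0$, preprint, 2025.

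\bibitem{DDS} J.~C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez, V.~Sanmart\'in-L\'opez, Isoparametric hypersurfaces in complex hyperbolic spaces, \emph{Adv. Math.} \textbf{314} (2017), 756--805.

\bibitem{Do} M.~Dom\'inguez-V\'azquez, Isoparametric foliations on complex projective spaces, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 1211--1249.

\bibitem{DM} M.~Dom\'inguez-V\'azquez, J.~M.~Manzano, Isoparametric surfaces in $\mathbb E(\kappa,\tau)$-spaces, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{22} (2021), 269--285.

\bibitem{Fi} R.~Filipkiewicz, \emph{Four dimensional geometries}, Ph.D. thesis, University of Warwick, 1983.

\bibitem{GMY1} D.~Gao, H.~Ma, Z.~Yao, On hypersurfaces of $\mathbb H^2\times\mathbb H^2$, \emph{Sci. China Math.} \textbf{67} (2024).

\bibitem{GMY2} D.~Gao, H.~Ma, Z.~Yao, Isoparametric hypersurfaces in product spaces of space forms, \emph{Differential Geom. Appl.} \textbf{95} (2024).

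\bibitem{GT} J.~Ge, Z.~Tang, Isoparametric functions and exotic spheres, \emph{J. Reine Angew. Math.} \textbf{683} (2013), 161--180.

\bibitem{LC} T.~Levi-Civita, Famiglie di superficie isoparametriche nell'ordinario spazio euclideo, \emph{Atti Accad. Naz. Lincei Rend.} \textbf{26} (1937), 355--362.

\bibitem{LP} R.~F.~de Lima, G.~Pipoli, Isoparametric hypersurfaces of $\mathbb H^n\times\R$ and $\mathbb S^n\times\R$, preprint, 2024.

\bibitem{SS} J.~B.~M.~dos Santos, J.~P.~dos Santos, Isoparametric hypersurfaces in product spaces, \emph{Differential Geom. Appl.} \textbf{88} (2023).

\bibitem{Ur} F.~Urbano, On hypersurfaces of $\mathbb S^2\times\mathbb S^2$, \emph{Comm. Anal. Geom.} \textbf{27} (2019), 1381--1416.

\bibitem{Wa} C.~T.~C.~Wall, Geometric structures on compact complex analytic surfaces, \emph{Topology} \textbf{25} (1986), 119--153.

\bibitem{Zi} S.~L.~Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics.~I, \emph{Funct. Anal. Appl.} \textbf{16} (1982), 181--189.

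\end{thebibliography}

\end{document}
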